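\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}
\hypersetup{colorlinks,allcolors=blue}
\algtext*{EndWhile}
\algtext*{EndIf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\HHdim}{HHdim}
\renewcommand{\epsilon}{\varepsilon}

\title{Universal Streaming of Subset Norms via Approximate Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a family $\cS\subset 2^{[n]}$, the subset-$\ell_0$ problem asks for one
summary of an insertion-only stream that can $(1\pm\epsilon)$-approximate the
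number of distinct items inside any $S\in\cS$. Braverman, Krauthgamer and Yang
showed that the space complexity of this problem is characterized by the
heavy-hitter dimension $\HHdim(\cS)$.

We give a simpler proof of their theorem. Our algorithm is a chain of identical
filters. Each one keeps at most $\HHdim(\cS)$ items and passes the others to the
next, losing a random $\Theta(\epsilon^2)$-fraction on the way. The space bound
comes directly from the definition of the dimension, and the accuracy comes from
a short induction that yields the variance bound of Morris's approximate
counter. The algorithm uses $O(\epsilon^{-2}\log n\cdot\HHdim(\cS))$ words,
slightly less than the original, and needs only pairwise-independent hashing.
\end{abstract}

\section{Introduction}

A streaming algorithm usually knows in advance which statistic it will be asked
for. A \emph{universal} algorithm knows only a family of statistics, and its
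summary must serve whichever one is requested after the stream has ended.
Braverman, Krauthgamer and Yang~\cite{BKY} studied a basic family of this kind,
the \emph{subset-$\ell_0$ norms}. Here a set system $\cS\subset2^{[n]}$ is fixed,
and a query $S\in\cS$ asks how many distinct items of the stream belong to $S$.
Their main theorem determines the space needed, for every $\cS$, in terms of a
parameter they call the \emph{heavy-hitter dimension}
(Definition~\ref{def:hh}). We reprove it in the following form.

\begin{theorem}[Informal Statement of Theorems~\ref{thm:upper} and~\ref{thm:lower}]
\label{thm:main}
Let $\cS\subset2^{[n]}$ and $\epsilon\in(0,1)$. In one pass over an
insertion-only stream, $O(\epsilon^{-2}\log n\cdot\HHdim(\cS))$ words suffice to
$(1\pm\epsilon)$-approximate each subset-$\ell_0$ norm from $\cS$ with
probability $0.9$. Conversely, $\Omega(\HHdim(\cS))$ bits are necessary for any
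multiplicative approximation.
\end{theorem}

The work in this theorem lies in the upper bound. The proof in~\cite{BKY} first
shows an extremal bound on sets whose elements are all ``$k$-needed''. It then
builds four algorithms in turn: a bounded sampler, a gap detector amplified by
medians, an $8$-approximation, and finally an estimator that uses the
$8$-approximation to select one of $O(\log n)$ sampling rates.

Our proof needs neither the extremal bound nor a preliminary approximation, and
it never selects a sampling rate. It consists of two short lemmas, one
deterministic and one probabilistic, followed by Chebyshev's inequality. It also
removes the $\log\log n$ term from the space bound
$O((\epsilon^{-2}+\log\log n)\log n\cdot\HHdim(\cS))$ of
\cite[Theorem~2.10]{BKY}.%
\footnote{Statement numbers and comparisons refer to the arXiv version
of~\cite{BKY}.}
For the lower bound, which was already short, we follow the original argument.

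\subsection{Related Work}

The closest work is~\cite{BKY}, and we know of no later proof of its main
theorem. Deleting a stored item once no query needs it is their idea. Our filter
is essentially their sampler with budget $1$ and no sampling, and their proof of
the extremal bound (Proposition~2.5 there) peels off layers like the sets our
filters hold. Our contribution is to feed the discarded items, slightly thinned,
to a further filter, and to analyze the resulting chain as an approximate
counter.

Approximate counting is due to Morris~\cite{Morris}; see also
\cite{Flajolet,NY}. The variance bound in Lemma~\ref{lem:variance} is the
classical formula for his counter. Alternating between setting aside a sparse
certificate and sampling the remainder is a known method in graph
sparsification~\cite{FHHP,Koutis}. Chains of buffers with geometrically growing
weights also appear in quantile sketches~\cite{KLL}.

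The heavy-hitter dimension coincides with the \emph{non-redundancy} of a code.
Brakensiek and Guruswami~\cite{BG} showed that this parameter controls the size
of sparsifiers, and Lovett, Meka and Wang~\cite{LMW} sharpened and simplified
their result. It also governs streaming satisfiability~\cite{SV} and streaming
sparsification~\cite{BPSV} of constraint satisfaction problems. These sparsifiers
preserve all queries at once, but they count items with multiplicity and rest on
considerably deeper arguments. We use none of these results.

\subsection{Preliminaries}

An \emph{insertion-only stream} is a sequence of items from $[n]$, where
$n\ge2$. Its frequency vector $v$ records the number of occurrences of each item,
and $v_{|S}$ is obtained from $v$ by zeroing the coordinates outside $S$. Thus
$\|v_{|S}\|_0=|S\cap\supp(v)|$. A word has $\Theta(\log n)$ bits. As
in~\cite{BKY}, the system $\cS$ is available on a read-only tape that is not
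charged to the space, and the stream and the query are fixed independently of the
algorithm's randomness. We assume that $\cS$ contains a nonempty set, since
otherwise every answer is $0$.

If $k$ is a power of $2$, a random function $h:[n]\to\{0,\ldots,k-1\}$ with
uniform and pairwise-independent values can be stored and evaluated in
$O(\log(nk))$ bits. For example, take $\log_2k$ bits of a random affine map over
a field of characteristic $2$ and size at least $\max(n,k)$.

\subsection{Technical Overview}

\paragraph{Upper Bound.}
Deciding whether a query set contains \emph{any} item of the stream is easy. It
suffices to keep a minimal set of items that intersects the same queries as the
stream does, and such a set has at most $\HHdim(\cS)$ elements. We call this
procedure a filter. To count, we connect filters in series. Each item rejected by
one filter reaches the next with probability $q=1-\Theta(\epsilon^2)$, so an item
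held by the $j$-th filter is given weight $q^{-j}$.

Fix a query $S$. Every filter that sees an item of $S$ holds on to at least one.
If it held exactly one, we would be running Morris's counter, which makes its
$j$-th step with probability $q^j$ per new item. Holding more than one only
leaves fewer items exposed to the randomness. Hence the variance is at most that
of Morris's counter, whatever $S$ is.

\paragraph{Lower Bound.}
There are $\HHdim(\cS)$ items whose presence can be tested individually by
queries from $\cS$, so the summary must carry that many bits, up to a constant
factor.

\section{The Streaming Complexity of Subset-$\ell_0$}

\begin{definition}[Heavy-Hitter Dimension]
\label{def:hh}
A set $C\subset[n]$ is \emph{irredundant} if for every $y\in C$ there is
$S\in\cS$ with $S\cap C=\{y\}$. The \emph{heavy-hitter dimension} $\HHdim(\cS)$
is the largest size of an irredundant set.
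\end{definition}

In~\cite{BKY} the dimension is defined as the largest size, over all vectors $v$,
of the set $H(\cS,v)$ of items $y$ such that $S\cap\supp(v)=\{y\}$ for some
$S\in\cS$. The two definitions agree, because $H(\cS,v)$ is always irredundant,
and it equals $C$ when $\supp(v)=C$ is irredundant. From now on we write
$d=\HHdim(\cS)\ge1$.

\subsection{Streaming Algorithm for Subset-$\ell_0$}

The building block is Algorithm~\ref{alg:filter}. It is deterministic, and it
turns its input stream into a stream of \emph{forwarded} items.

\begin{algorithm}[ht]
\caption{Filter for $\cS$}\label{alg:filter}
\begin{algorithmic}[1]
\State \textbf{Initialize:} $C\gets\emptyset$
\State \textbf{Update($x$):}
\If{$x\in C$} do nothing
\ElsIf{every $S\in\cS$ that contains $x$ intersects $C$} forward $x$
\Else
  \State add $x$ to $C$
  \While{some $y\in C$ has no $S\in\cS$ with $S\cap C=\{y\}$}
    \State remove the smallest such $y$ from $C$, and forward it
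  \EndWhile
\EndIf
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:filter}
After Algorithm~\ref{alg:filter} reads a stream whose set of items is $X$, its
set $C\subset X$ satisfies:
\begin{enumerate}
\item[(a)] $|C|\le d$;
\item[(b)] every $S\in\cS$ that intersects $X$ also intersects $C$;
\item[(c)] the set of items forwarded so far is exactly $X\setminus C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The loop stops only when $C$ is irredundant, which gives~(a). When $x$ arrives,
every $S$ containing $x$ either already intersects $C$ or does so once $x$ is
added. A removal never makes $S\cap C$ empty, so~(b) follows. Finally, every item
of $X\setminus C$ has been forwarded. Conversely, an item is outside $C$ when it
is forwarded, and by~(b) an item that was seen before is never added to $C$. This
gives~(c).
\end{proof}

Algorithm~\ref{alg:chain} connects $t$ filters in series. We first analyze the
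infinite chain, $t=\infty$. It is well defined because the input of each filter
is a finite stream determined by the earlier filters and hash functions.

\begin{algorithm}[ht]
\caption{Chain of Filters for $\cS$}\label{alg:chain}
\begin{algorithmic}[1]
\State \textbf{Input:} a length $t$, and $k\ge2$ that is a power of $2$; write
  $q=1-1/k$
\State \textbf{Initialize:}
\State \quad create filters $F_j$ with sets $C_j$, for $0\le j<t$
\State \quad independently for each $j$, draw a uniform pairwise-independent
  $h_j:[n]\to\{0,\ldots,k-1\}$
\State \textbf{Update($x$):}
\State \quad give $x$ to $F_0$
\State \quad whenever $F_j$ forwards $y$, give $y$ to $F_{j+1}$ if $h_j(y)\ne0$
  and $j+1<t$
\State \textbf{Query($S\in\cS$):}
\State \quad \Return $\sum_{j<t}q^{-j}\,|C_j\cap S|$
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:variance}
Let $a=(1-q)/q=1/(k-1)$. For every $S\in\cS$ and every stream containing exactly
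$N$ distinct items of $S$, the answer $Z$ of the infinite chain to the query $S$
satisfies
\[
  \EE[Z]=N
  \qquad\text{and}\qquad
  \Var(Z)\le a\binom N2 .
\]
\end{lemma}

\begin{proof}
We use induction on $N$. If $N=0$ then $Z=0$, so let $N\ge1$. By
Lemma~\ref{lem:filter}, the filter $F_0$ forwards $M=N-|C_0\cap S|\le N-1$
distinct items of $S$, and these items do not depend on the hash functions. Let
$N'\le M$ be the number of them that reach $F_1$. Each does so with probability
$q$, pairwise independently, hence
\[
  \EE[N']=qM,\qquad
  \Var(N')=q(1-q)M,\qquad
  \EE\binom{N'}2=q^2\binom M2 .
\]
We have $Z=(N-M)+Z'/q$, where $Z'=\sum_{j\ge1}q^{-(j-1)}|C_j\cap S|$ is the
answer of the chain $F_1,F_2,\ldots$. Conditioned on $h_0$, this is a fresh
infinite chain reading a fixed stream with $N'<N$ distinct items of $S$. By
induction, $\EE[Z'\mid h_0]=N'$ and $\Var(Z'\mid h_0)\le a\binom{N'}2$. Therefore
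$\EE[Z]=(N-M)+M=N$, and by the law of total variance,
\[
  \Var(Z)
  \le\frac1{q^2}\left(\Var(N')+a\,\EE\binom{N'}2\right)
  =aM+a\binom M2
  =a\binom{M+1}2
  \le a\binom N2. \qedhere
\]
\end{proof}

\begin{theorem}
\label{thm:upper}
For every $\cS\subset2^{[n]}$ and $\epsilon\in(0,1)$, there is a one-pass
algorithm for insertion-only streams that always uses
$O(\epsilon^{-2}\log n\cdot\HHdim(\cS))$ words of space, and whose answers
$\widehat z(S)$ satisfy
\[
  \forall S\in\cS,\qquad
  \Pr\Big[\widehat z(S)\in(1\pm\epsilon)\|v_{|S}\|_0\Big]\ge0.9 .
\]
\end{theorem}

\begin{proof}
If $\epsilon<1/n$, store $\supp(v)$ exactly in $n$ bits. Otherwise run
Algorithm~\ref{alg:chain}, where $k$ is the smallest power of $2$ that is at
least $11/\epsilon^2$, and $t=\lceil k\ln(20n)\rceil$.

Let $N=\|v_{|S}\|_0$, and compare the algorithm with the infinite chain that
extends it. By Lemma~\ref{lem:variance} and Chebyshev's inequality,
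\[
  \Pr\big[|Z-N|>\epsilon N\big]\le\frac1{2(k-1)\epsilon^2}\le\frac1{20}.
\]
The two chains give the same answer unless some item $x$ reaches $F_t$, which
requires $h_j(x)\ne0$ for all $j<t$. By a union bound over $x$, this has
probability at most $nq^t\le ne^{-t/k}\le1/20$.

For the space bound, handle each forwarded item immediately, so that each filter
has at most one unfinished update. Then each of the $t=O(\epsilon^{-2}\log n)$
filters holds at most $d+1$ items by Lemma~\ref{lem:filter}(a), and needs $O(1)$
further words for its hash function and local variables. The answer is a rational
number of $O(t)$ words.
\end{proof}

\begin{remark}
The median of $O(\log n)$ independent copies fails with probability
$1/\poly(n)$, which gives the high-probability form in \cite[Theorem~1.1]{BKY}.
For a one-sided estimate in $[N,(1+\epsilon)N]$, run the algorithm with
$\epsilon/3$ and divide its answer by $1-\epsilon/3$.
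\end{remark}

\subsection{Matching Lower Bound}

For completeness we prove \cite[Theorem~2.11]{BKY}. The argument is theirs, with
the standard proof of the lower bound for INDEX~\cite{KNR} written out. The
second assertion, which is not needed for Theorem~\ref{thm:main}, concerns a
single norm, and as in~\cite{BKY} we take it from the literature.
Woodruff~\cite{Woodruff} proved that for every fixed $p\ge0$ with $p\ne1$, a
one-pass algorithm that $(1+\epsilon)$-approximates $\|v\|_p$ with probability
$2/3$, on insertion-only streams over a universe of size $m$, needs
$\Omega(\epsilon^{-2})$ bits whenever $m^{-1/2}\le\epsilon<1$.

\begin{theorem}
\label{thm:lower}
Fix $p\ge0$ and let $\alpha\ge1$. Suppose a one-pass algorithm for insertion-only
streams approximates $\|v_{|S}\|_p$ within factor $\alpha$, for each $S\in\cS$
with probability at least $2/3$. Then it uses $\Omega(\HHdim(\cS))$ bits. If
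moreover $p\ne1$ and $\alpha=1+\epsilon$ with
$\epsilon\ge(\max_{S\in\cS}|S|)^{-1/2}$, then it uses
$\Omega(\HHdim(\cS)+\epsilon^{-2})$ bits.
\end{theorem}

\begin{proof}
Choose an irredundant set $C=\{y_1,\ldots,y_d\}$ and sets $S_i\in\cS$ with
$S_i\cap C=\{y_i\}$. Draw $B\in\{0,1\}^d$ uniformly, and stream once each $y_i$
with $B_i=1$. Then $\|v_{|S_i}\|_p=B_i$, so checking whether the answer to $S_i$
is nonzero recovers $B_i$ with probability at least $2/3$. Let $W$ be the final
memory state and let $R$ be the algorithm's randomness. By Fano's inequality,
$H(B_i\mid W,R)\le H_2(1/3)<0.92$, where $H_2$ is the binary entropy function.
Hence
\[
  d=H(B\mid R)\le H(W)+\sum_{i=1}^dH(B_i\mid W,R)\le H(W)+0.92\,d,
\]
and the memory has $\Omega(d)$ bits.

The second assertion adds nothing when $\epsilon\ge1$. For $\epsilon<1$, apply
Woodruff's bound to streams contained in a largest set of $\cS$, and take the
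larger of the two lower bounds.
\end{proof}

\section{Concluding Remarks}

The summary produced by Algorithm~\ref{alg:chain} is a single weighted sample of
the stream. The sets $C_j$ are disjoint by Lemma~\ref{lem:filter}(c), an item of
$C_j$ has weight $q^{-j}$, and every query is answered by adding up the weights
it contains. For $\cS=\{[n]\}$ each filter keeps exactly one item if it receives
any, so $M=N-1$ in the proof of Lemma~\ref{lem:variance} and the variance bound
is attained.

The extensions in~\cite{BKY} to subset-$\ell_1$ and to the ``for all'' guarantee
use the subset-$\ell_0$ algorithm as a black box, so they can be run with ours.
It would be interesting to know whether a chain of filters can answer all queries
simultaneously in space near-linear in $\HHdim(\cS)$, as the sparsifiers
of~\cite{BG,LMW} suggest.

\end{document}
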